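\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,tabularx,xspace}
\usepackage[ruled]{algorithm2e}

\newcommand{\MAXUSW}{\texttt{MAX-USW}\xspace}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Shifted Gain Functions and EF1 Allocations under Matroid Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the fair division of indivisible goods when every good must be handed out and every bundle must be independent in a matroid. Dror, Feldman and Segal-Halevi left two questions open for agents with binary additive valuations. Does an allocation that is envy-free up to one good (EF1) exist under a base-orderable matroid when there are four or more agents? When agents have different category capacities, can such an allocation also be Pareto optimal? We answer both questions affirmatively, with polynomial time algorithms whose output maximizes utilitarian social welfare. The first result extends to paving matroids, to chores and, for the EF1 guarantee, to personalized bivalued valuations. For base-orderable matroids, the allocation can also be drawn from an envy-free lottery. Our proofs build on the gain functions of Viswanathan and Zick's General Yankee Swap. We shift each agent's gain by a constant taken from a dual solution, and show that the difference between two agents' shifted gains bounds their envy in every welfare maximizing allocation.
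\end{abstract}

\section{Introduction}\label{sec:intro}
Suppose a clinic has to divide next month's shifts among its doctors. Each doctor marks the shifts they would like to work. Labor rules limit the number of shifts one person can take in a day, in a week and in the month. Every shift must be covered, so a doctor may be given a shift that they do not want and that a colleague does. This is an instance of \emph{fair allocation under a matroid constraint}: the doctors are agents with \emph{binary} valuations, the shifts are goods, and the legal schedules are the independent sets of a matroid. We would like a complete allocation that is \emph{envy-free up to one good} (EF1).

Biswas and Barman~\cite{BB18} showed that such an allocation exists for additive valuations under partition matroids. Going beyond partition matroids has proved difficult when the agents' valuations differ, even if they are binary. Dror, Feldman and Segal-Halevi~\cite{DFS23} studied \emph{base-orderable} matroids, a class that contains all laminar and transversal matroids. They proved that a complete EF1 allocation exists for three agents with binary valuations, and left open the case of four or more. They also studied agents with different capacities for the same categories of goods. For binary valuations they found a complete allocation satisfying the appropriate version of EF1, and left open whether it can be made Pareto optimal when capacities exceed one.

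If goods may be discarded, both problems have a known solution. The value of the best legal subset of a bundle is a matroid rank function, and for such valuations one can use the \emph{General Yankee Swap} of Viswanathan and Zick~\cite{VZ23}. In this algorithm agents improve their bundles one unit at a time by stealing goods, and a \emph{gain function} says whose next unit matters most. Favoring the agent with the least utility gives an EF1 allocation. This guarantee is lost once the discarded goods have to be handed out.

\begin{example}\label{ex:intro}
There are two agents and two categories of goods, and a bundle may hold at most two goods of each category. Category $C_1$ has four goods, liked only by agent $1$. Category $C_2$ has two goods, liked by both agents. Equalizing utilities gives two goods of $C_1$ to agent $1$ and all of $C_2$ to agent $2$. The rest of $C_1$ must then go to agent $2$, so agent $1$ has utility $2$ and values the other bundle at $4$.
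\end{example}

In this example, agent $1$'s first two units of utility should not count against her, because she would find them in any bundle. If we subtract them before comparing the agents, then $C_2$ is split and there is no envy. Our main result is that such a correction always exists:
\begin{quote}
\textit{after shifting each agent's gain function by a suitable constant, equalizing gains removes envy up to one good, even though nothing is discarded.}
\end{quote}

\subsection{Our Contribution}
We settle both questions of Dror et al.\ for any number of agents.

First, for binary valuations under a base-orderable matroid, there is a complete EF1 allocation that maximizes utilitarian welfare among all complete feasible allocations, and it can be computed in polynomial time (Theorem~\ref{thm:main}). The only assumption is that some complete feasible allocation exists.

Second, for arbitrary matroid rank valuations, General Yankee Swap with a shifted gain function returns a welfare maximizing allocation that stays EF1 \emph{however} its leftover goods are distributed (Theorem~\ref{thm:robust}). This answers the question about different capacities (Corollary~\ref{cor:capacities}).

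Table~\ref{tab:summary} lists these results and their extensions. We do not resolve the existence of EF1 allocations for general additive valuations or for general matroids; Section~\ref{sec:limitations} shows where our method stops.

\begin{table}[t]
\centering
\begin{tabularx}{\textwidth}{llX}
\toprule
\textbf{Constraint} & \textbf{Valuations} & \textbf{Guarantee}\\
\midrule
Base-orderable or paving & Binary & EF1 and \MAXUSW (Thm.~\ref{thm:main})\\
Base-orderable & Binary & The same, in an envy-free lottery (Thm.~\ref{thm:main})\\
Base-orderable or paving & Bivalued & EF1 and balanced (Thm.~\ref{thm:bivalued})\\
Base-orderable or paving & Binary chores & EF1 and \MAXUSW (Thm.~\ref{thm:chores})\\
Different capacities & Binary & F-EF1 and \MAXUSW (Cor.~\ref{cor:capacities})\\
Equal bundle sizes & Matroid rank & EF1 and \MAXUSW (Cor.~\ref{cor:equal})\\
\bottomrule
\end{tabularx}
\caption{Our guarantees. All allocations are complete and the number of agents is arbitrary. \MAXUSW means maximum utilitarian welfare subject to the constraint.}
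\label{tab:summary}
\end{table}

\subsection{Our Techniques}
The idea we take from Viswanathan and Zick~\cite{VZ23} is that if utility can be moved between agents in unit steps, then \emph{any} gain function that decreases with an agent's own utility can direct those steps. The gain function is therefore ours to design. We use $\phi(X,i)=\pi_i-v_i(X_i)$, where the \emph{shift} $\pi_i$ depends on the instance but not on the allocation $X$.

The shifts come from duality: $\pi_i$ is agent $i$'s surplus at market clearing prices. The same prices support every welfare maximizing allocation, a standard fact about Walrasian equilibria~\cite{GS99}. As a result, $\phi(X,i)-\phi(X,j)$ bounds the envy of $i$ toward $j$ in all of these allocations at once. Whenever EF1 is violated, a steal thus moves a unit of utility toward an agent with a higher gain. We never need to track how a steal affects the envy of the other agents.

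\subsection{Related Work}
The closest work is that of Dror et al.~\cite{DFS23}. The procedure of starting from a welfare maximizing allocation and letting envious agents swap goods is theirs, and they prove that it succeeds for three agents. What we add is a justice criterion that every such swap improves, for any number of agents. They also treat two agents with additive valuations. For different capacities, they obtain Pareto optimality when all capacities are $0$ or $1$.

Recent progress on matroid constraints has largely concerned identical valuations or few agents. Akrami et al.~\cite{ALRV} prove that EF1 allocations exist under every matroid for identical valuations with three values, and B\'erczi et al.~\cite{BLRT26} extend this to identical additive valuations. Cookson and Shah~\cite{CS26} handle three additive agents under laminar matroids, and report an independent proof by Equbal. Both~\cite{BLRT26} and~\cite{CS26} cite the three-agent theorem of~\cite{DFS23} for binary valuations. For balanced allocations with no further constraint, EF1 and fractional Pareto optimality are compatible for personalized bivalued valuations~\cite{KM26} and, more generally, for additive ones~\cite{CSV26}.

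Several ingredients of our proofs have precedents. Benabbou et al.~\cite{BCIZ21} use the sum of squared utilities as a potential to find partial EF1 allocations under matroid rank valuations; this is our criterion with all shifts equal to zero. Babaioff, Ezra and Feige~\cite{BEF21} obtain envy-free lotteries in that setting. Deducing EF1 from nearly equal spending is the method of Barman, Krishnamurthy and Vaish~\cite{BKV18}. For a single allocation, our condition (S1) below is the envy-freeability of Halpern and Shah~\cite{HS19}; we need one vector of shifts that works for all optimal allocations.

\section{Preliminaries}
We write $S+g$ for $S\cup\{g\}$ and $S-g$ for $S\setminus\{g\}$. There is a set $N=\{1,\dots,n\}$ of \emph{agents} and a set $G$ of $m$ \emph{goods}. Agent $i$ has a valuation $v_i:2^G\to\R$. It is \emph{binary} if $v_i(S)=|S\cap L_i|$ for a set $L_i$ of liked goods. It is a \emph{matroid rank} valuation if it is the rank function of a matroid on $G$.

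An \emph{allocation} $X=(X_0,X_1,\dots,X_n)$ partitions $G$, with $X_i$ going to agent $i$ and $X_0$ left over. It is \emph{complete} if $X_0=\emptyset$, and \emph{balanced} if the agents' bundles differ in size by at most one. Its \emph{utility vector} is $u^X=(v_1(X_1),\dots,v_n(X_n))$.

\subsection{Matroid Constraints}
Let $M=(G,\cI)$ be a matroid of rank $r$, given by an independence oracle. An allocation is \emph{feasible} if $X_i\in\cI$ for all $i\in N$. \emph{We always assume that a complete feasible allocation exists.}

The matroid is \emph{base-orderable} if for any two bases $A$ and $B$ there is a bijection $\sigma:A\to B$ such that $A-a+\sigma(a)$ and $B-\sigma(a)+a$ are bases for all $a\in A$. Such a bijection fixes every $a\in A\cap B$, since otherwise $B-\sigma(a)+a$ would be too small. Partition, laminar and transversal matroids, and more generally gammoids, are base-orderable. The matroid is \emph{paving} if every set of fewer than $r$ elements is independent.

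We use three classical facts; see Schrijver~\cite[Chapters 39--42]{Sch03}. Here $P(M)$ is the convex hull of the incidence vectors of the independent sets of $M$.
\begin{description}
\item[Symmetric exchange.] For any bases $A,B$ and any $a\in A\setminus B$, there is $b\in B\setminus A$ such that $A-a+b$ and $B-b+a$ are bases.
\item[Matroid intersection.] For matroids $M_1,M_2$ on one ground set, the vertices of $P(M_1)\cap P(M_2)$ are the incidence vectors of the common independent sets. A maximum weight common independent set of a given size can be found in polynomial time.
\item[Matroid union.] For matroid rank valuations,
\begin{equation}\label{eq:union}
\max_X\sum_{i\in N}v_i(X_i)=\min_{F\subseteq G}\Big(|G\setminus F|+\sum_{i\in N}v_i(F)\Big),
\end{equation}
where $X$ ranges over all allocations. A minimizing $F$ can be found in polynomial time.
\end{description}

\subsection{Justice Criteria and Gain Functions}
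A \emph{justice criterion} $\Psi$ is a total preorder on utility vectors. A \emph{gain function} $\phi(x,i)$ scores the addition of one unit to coordinate $i$ of the vector $x$; we write $\phi(X,i)$ for $\phi(u^X,i)$. Under matroid rank valuations, $X$ is \emph{non-redundant} if $v_i(X_i)=|X_i|$ for all $i\in N$. Let $\chi_i$ be the $i$-th unit vector.

\begin{theorem}[Viswanathan and Zick~\cite{VZ23}]\label{thm:gys}
Suppose that
\begin{enumerate}
\item $x\succ_\Psi y$ whenever $x\ge y$ and $x\ne y$;
\item $x+\chi_i\succeq_\Psi x+\chi_j$ if and only if $\phi(x,i)\ge\phi(x,j)$; and
\item $\phi(x,i)$ depends only on $i$ and $x_i$, and is non-increasing in $x_i$.
\end{enumerate}
Then, for matroid rank valuations, General Yankee Swap with gain function $\phi$ outputs a non-redundant allocation that is $\Psi$-maximal among all allocations. It runs in polynomial time, given oracles for $\phi$ and the valuations.
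\end{theorem}

\subsection{Important Definitions}
\begin{definition}[Envy]
The \emph{envy} of $i$ toward $j$ is $e_{ij}(X)=v_i(X_j)-v_i(X_i)$. An allocation is \emph{EF1} if, whenever $e_{ij}(X)>0$, there is $g\in X_j$ with $v_i(X_j-g)\le v_i(X_i)$. A lottery over allocations is \emph{envy-free} if $\E[e_{ij}(X)]\le0$ for all $i,j$.
\end{definition}
For binary valuations, EF1 holds exactly when $e_{ij}(X)\le1$ for all $i,j$.

\begin{definition}[Efficiency]
The \emph{utilitarian welfare} of $X$ is $\sum_i v_i(X_i)$. An allocation is \MAXUSW in a family $\cA$ if it has the largest utilitarian welfare in $\cA$. We write $\cA^*$ for the set of these allocations.
\end{definition}
A member of $\cA^*$ is not Pareto dominated by any allocation in $\cA$, or by any lottery over $\cA$.

\section{Shifted Gain Functions}\label{sec:framework}
Fix a vector of \emph{shifts} $\pi\in\R^n$, and define
\[
\phi(x,i)=\pi_i-x_i,\qquad Q(x)=\sum_{i\in N}(x_i-\pi_i)^2 .
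\]
The justice criterion $\Psi_\pi$ prefers the vector with the larger sum and, between vectors with equal sums, the one with the smaller $Q$. Since $Q(x+\chi_i)-Q(x)=1-2\phi(x,i)$, the pair $(\Psi_\pi,\phi)$ meets the hypotheses of Theorem~\ref{thm:gys}. Moving an amount $\delta$ of utility from $j$ to $i\ne j$ changes $Q$ by
\begin{equation}\label{eq:move}
Q(x+\delta\chi_i-\delta\chi_j)-Q(x)=2\delta^2-2\delta\big(\phi(x,i)-\phi(x,j)\big).
\end{equation}

\subsection{Sufficient Conditions for Bounded Envy}
Let $\cA$ be a nonempty family of allocations. In this section, all bundle values are integers in $[-m,m]$. A \emph{steal by $i$ from $j$} replaces $X\in\cA$ by an allocation $Y\in\cA$ in which no other agent's bundle changes, and
\[
v_i(Y_i)=v_i(X_i)+1,\qquad v_j(Y_j)\ge v_j(X_j)-1 .
\]
We work with the following two conditions.
\begin{description}
\item[(S1) Gains bound envy.] For all $X\in\cA^*$ and $i,j\in N$, we have $e_{ij}(X)\le\phi(X,i)-\phi(X,j)$.
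\item[(S2) Envious agents can steal.] If $X\in\cA^*$ and $e_{ij}(X)\ge2$, then there is a steal by $i$ from $j$.
\end{description}
We say that (S2) holds \emph{strongly} if a steal exists already when $e_{ij}(X)\ge1$. Rearranged, (S1) reads
\begin{equation}\label{eq:S1}
v_i(X_j)-\pi_i\le v_j(X_j)-\pi_j .
\end{equation}

\begin{algorithm}[t]
\caption{Repeated Steals}\label{alg:steals}
\DontPrintSemicolon
$X\gets$ any allocation in $\cA^*$\;
\While{$e_{ij}(X)\ge2$ for some $i,j\in N$}{
  apply a steal by $i$ from $j$ to $X$\;
}
\Return $X$\;
\end{algorithm}

\subsection{Analysis}
We first show that a steal by an envious agent never makes an optimal allocation worse under $\Psi_\pi$.

\begin{lemma}\label{lem:step}
Assume (S1). Let $Y$ result from $X\in\cA^*$ through a steal by $i$ from $j$. Then $Y\in\cA^*$, $u^Y=u^X+\chi_i-\chi_j$, and $Q(u^Y)-Q(u^X)\le2-2e_{ij}(X)$.
\end{lemma}
\begin{proof}
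A steal does not lower the utilitarian welfare, and it cannot raise it because $X\in\cA^*$. So $Y\in\cA^*$ and $j$ loses exactly one unit. The inequality is \eqref{eq:move} with $\delta=1$, combined with (S1).
\end{proof}

\begin{theorem}\label{thm:framework}
Assume (S1) and (S2). Every allocation $X$ that is $\Psi_\pi$-maximal in $\cA$ has $e_{ij}(X)\le1$ for all $i,j$. Moreover, Algorithm~\ref{alg:steals} stops after at most $4n^2m^2$ steals, at an allocation in $\cA^*$ with the same bound on envy.
\end{theorem}
\begin{proof}
A $\Psi_\pi$-maximal allocation lies in $\cA^*$. If it had $e_{ij}(X)\ge2$, then (S2) and Lemma~\ref{lem:step} would give an allocation in $\cA^*$ with smaller $Q$.

By Lemma~\ref{lem:step}, the algorithm stays in $\cA^*$. To count its steps, consider the $2nm$ pairs $(h,k)$ with $h\in N$ and $k\in\{-m+1,\dots,m\}$. Let $\rho(h,k)$ be the number of these pairs $(h',k')$ with $k'-\pi_{h'}\le k-\pi_h$, and put
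\[
R(X)=\sum_{h\in N}\ \sum_{k=-m+1}^{v_h(X_h)}\rho(h,k).
\]
This is an integer between $0$ and $(2nm)^2$. A steal by $i$ from $j$ adds the term $\rho(i,v_i(X_i)+1)$ and removes the term $\rho(j,v_j(X_j))$. When $e_{ij}(X)\ge2$, condition (S1) gives
\[
v_i(X_i)+1-\pi_i<v_j(X_j)-\pi_j ,
\]
so the added term is smaller than the removed one. Thus $R$ drops by at least one in each iteration.
\end{proof}

Algorithm~\ref{alg:steals} does not use $\pi$, so it is enough to know that suitable shifts exist. Applying the same gain function to expected utilities gives an envy-free lottery.

\begin{prop}\label{prop:lottery}
If (S1) holds and (S2) holds strongly, then there is an envy-free lottery over the allocations that are $\Psi_\pi$-maximal in $\cA$.
\end{prop}
\begin{proof}
The lotteries over these allocations form a compact set. Choose one whose expected utility vector $\bar u$ minimizes $Q$. Suppose that $\E[e_{ij}(X)]>0$ for some $i,j$. Taking expectations in (S1) shows that $\gamma=\phi(\bar u,i)-\phi(\bar u,j)$ is positive.

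Some $X$ in the support has $e_{ij}(X)\ge1$. Let $Y$ result from $X$ through a steal by $i$ from $j$. By Lemma~\ref{lem:step}, $Y$ is also $\Psi_\pi$-maximal. Move probability $\delta$ from $X$ to $Y$, where $0<\delta<\min\{\gamma,\Pr[X]\}$. The expected utility vector becomes $\bar u+\delta\chi_i-\delta\chi_j$. By \eqref{eq:move}, $Q$ changes by $2\delta(\delta-\gamma)<0$, a contradiction.
\end{proof}

\section{Shifts and Steals under a Matroid Constraint}\label{sec:matroid}
Let $\cA_M$ be the family of complete feasible allocations, and let $\cA_M^{\mathrm{bal}}$ consist of the balanced ones. The second family is also nonempty. Indeed, while $|X_j|\ge|X_i|+2$, the augmentation axiom lets us move a good from $X_j$ to $X_i$, which lowers $\sum_h|X_h|^2$.

Shifts exist for every matroid.

\begin{lemma}\label{lem:shifts}
Let $M$ be any matroid, let the valuations be additive with arbitrary real values, and let $\cA$ be $\cA_M$ or $\cA_M^{\mathrm{bal}}$. Then (S1) holds for some $\pi\in\R^n$.
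\end{lemma}
\begin{proof}
Start with $\cA=\cA_M$, and let $W$ be the largest utilitarian welfare in $\cA$. Consider the linear program
\[
\max\ \sum_{i\in N}\sum_{g\in G}v_i(\{g\})\,z_{ig}
\quad\text{subject to}\quad
z_i\in P(M)\ \ (i\in N),\qquad \sum_{i\in N}z_{ig}=1\ \ (g\in G).
\]
On the ground set $N\times G$, let $M_1$ be the direct sum of $n$ copies of $M$, and let $M_2$ be the partition matroid that allows one copy of each good. The feasible region is a face of $P(M_1)\cap P(M_2)$. Its vertices are therefore the incidence vectors of the allocations in $\cA_M$, and the optimal value is $W$.

Dualize the equality constraints. By strong duality, there is a vector $p\in\R^G$ such that
\[
W=p(G)+\sum_{i\in N}\pi_i,\qquad\text{where}\quad \pi_i=\max_{S\in\cI}\big(v_i(S)-p(S)\big)\ \text{ and }\ p(S)=\sum_{g\in S}p_g .
\]
Now take any $X\in\cA^*$. It is complete, so $\sum_i(v_i(X_i)-p(X_i))=W-p(G)=\sum_i\pi_i$. The $i$-th term on the left is at most $\pi_i$, so each term equals its bound. Since $X_j\in\cI$, we conclude that
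\[
v_i(X_j)-\pi_i\le p(X_j)=v_j(X_j)-\pi_j ,
\]
which is \eqref{eq:S1}.

For $\cA=\cA_M^{\mathrm{bal}}$, let $k=\lceil m/n\rceil$ and add a set $D$ of $nk-m$ dummy goods that everyone values at zero. Call $S\subseteq G\cup D$ independent if
\[
S\cap G\in\cI,\qquad |S\cap D|\le1,\qquad |S|\le k .
\]
This defines a matroid $M'$, since it is a truncation of a direct sum. In a complete feasible allocation for $M'$, every bundle has exactly $k$ elements. Deleting the dummies therefore maps $\cA_{M'}$ onto $\cA_M^{\mathrm{bal}}$, and it preserves all values $v_i(X_j)$. The shifts for $\cA_{M'}$ thus work for $\cA_M^{\mathrm{bal}}$.
\end{proof}

The structure of the matroid is needed only to find steals.

\begin{lemma}\label{lem:exchange}
Let $A$ and $B$ be disjoint independent sets, and let $L\subseteq G$. Suppose that $M$ is base-orderable and $|B\cap L|\ge|A\cap L|+1$, or that $M$ is paving and $|B\cap L|\ge|A\cap L|+2$. Then there is $b\in B\cap L$ for which one of the following holds:
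\begin{enumerate}
\item[(a)] $|A|<|B|$ and $A+b$ is independent;
\item[(b)] for some $a\in A\setminus L$, both $A-a+b$ and $B-b+a$ are independent.
\end{enumerate}
\end{lemma}
\begin{proof}
Call $(a,b)\in A\times B$ \emph{swappable} if $A-a+b$ and $B-b+a$ are both independent.

\medskip\noindent\textbf{Case 1: $M$ is base-orderable.}
Extend $A$ and $B$ to maximal independent subsets $A'$ and $B'$ of $A\cup B$. They have the same span, so there is a set $C$ disjoint from $A\cup B$ such that $A'\cup C$ and $B'\cup C$ are both bases. The bijection $\sigma$ between these bases fixes their intersection, so it maps $A'\setminus B'=A\setminus B'$ onto $B'\setminus A'=B\setminus A'$. Pair each $a\in A\setminus B'$ with $\sigma(a)$. These pairs are swappable.

The remaining goods are those of $A\cap B'$ and $B\cap A'$. Any $a\in A\cap B'$ and $b\in B\cap A'$ are swappable, because $A+b\subseteq A'$ and $B+a\subseteq B'$. Pair up as many of them as possible, in any way.

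If some $b\in B\cap L$ is unpaired, then all of $A$ is paired and $b\in A'$, so (a) holds. Otherwise the goods of $B\cap L$ have distinct partners in $A$. Since $|B\cap L|>|A\cap L|$, one of these partners lies outside $L$, and (b) holds.

\medskip\noindent\textbf{Case 2: $M$ is paving.}
Let $U=A\setminus L$ and $V=B\cap L$. The hypothesis gives
\[
|V|\ge2,\qquad |U|+|V|\ge|A|+2 .
\]
If $|A|\le|B|-2$, then $|A+b|<r$ and (a) holds for any $b\in V$. So assume $|A|\ge|B|-1$. As $|V|\le|B|$, this gives $|U|\ge1$. We look for a swappable pair in $U\times V$.

Let $S$ be independent and $g\notin S$. The set $S+g$ has at most $r+1$ elements and contains at most one circuit, which has at least $r$ elements. Hence $S-h+g$ is dependent for at most one $h\in S$. If $|S|<r$, it is dependent for no $h\in S$.

If $|A|<r$, fix any $a\in U$. At most one $b\in V$ fails to be swappable with $a$, and $|V|\ge2$. If $|A|=r$, then $|U|\ge2$ because $|V|\le r$. At most $|U|+|V|$ pairs of $U\times V$ are not swappable, and this is less than $|U||V|$ unless $|U|=|V|=2$. In that last case $r=2$, so $U=A$ and $V=B$ are bases, and symmetric exchange provides the pair.
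\end{proof}

\section{Applying Shifted Gain Functions}\label{sec:applications}

\subsection{Binary Valuations under a Common Matroid}
The first question of Dror et al.\ is the case $\cA=\cA_M$ of the following theorem.

\begin{theorem}\label{thm:main}
Let any number of agents have binary valuations, let $M$ be base-orderable or paving, and let $\cA$ be $\cA_M$ or $\cA_M^{\mathrm{bal}}$. Then an EF1 allocation that is \MAXUSW in $\cA$ exists and can be computed in polynomial time. If $M$ is base-orderable, there is also an envy-free lottery over such allocations.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:shifts} gives (S1). For (S2), let $X\in\cA$ have $e_{ij}(X)\ge2$, or $e_{ij}(X)\ge1$ if $M$ is base-orderable. Apply Lemma~\ref{lem:exchange} with $A=X_i$, $B=X_j$ and $L=L_i$. In case (a), move $b$ from $j$ to $i$. In case (b), swap $a$ and $b$.

The new allocation is complete and feasible. If $X$ is balanced, it stays balanced: case (b) changes no sizes, and case (a) interchanges two sizes that differ by one. Agent $i$ gains a liked good and loses none, while agent $j$ loses only one good. So this is a steal. Thus (S2) holds, and it holds strongly if $M$ is base-orderable. Theorem~\ref{thm:framework} and Proposition~\ref{prop:lottery} give the existence claims.

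For the running time, the first line of Algorithm~\ref{alg:steals} is the weighted matroid intersection problem in the proof of Lemma~\ref{lem:shifts}. There are at most $4n^2m^2$ steals, and each is found with $O(m^2)$ independence queries by trying all moves and swaps.
\end{proof}

\subsection{Bivalued Valuations}
A valuation is \emph{bivalued} if $v_i(S)=\alpha_i|S|+\beta_i|S\cap L_i|$ with $\alpha_i\ge0$ and $\beta_i>0$. That is, agent $i$ values each good at $\alpha_i$ or $\alpha_i+\beta_i$. These two values may differ between agents.

\begin{theorem}\label{thm:bivalued}
Let any number of agents have bivalued valuations, and let $M$ be base-orderable or paving. Then a complete, feasible and balanced EF1 allocation can be computed in polynomial time. If $n$ divides $m$, this allocation is not Pareto dominated by any lottery over $\cA_M^{\mathrm{bal}}$.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:main} to $\cA_M^{\mathrm{bal}}$ and the binary valuations $|S\cap L_i|$, and call the result $X$. Fix $i$ and $j$ with $X_j\ne\emptyset$. Choose $g\in X_j$, taking $g\in L_i$ if possible. Then
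\[
|X_j-g|\le|X_i|\qquad\text{and}\qquad|(X_j-g)\cap L_i|\le|X_i\cap L_i| ,
\]
so $v_i(X_j-g)\le v_i(X_i)$. If $n$ divides $m$, all bundles have size $m/n$. Then $X$ maximizes $\sum_i v_i(X_i)/\beta_i$ over $\cA_M^{\mathrm{bal}}$, which proves the last claim.
\end{proof}

\subsection{Chores}
For chores, $-v_i$ is binary or bivalued. An allocation is EF1 if, whenever $e_{ij}(X)>0$, there is $g\in X_i$ with $v_i(X_i-g)\ge v_i(X_j)$.

\begin{theorem}\label{thm:chores}
Theorems~\ref{thm:main} and~\ref{thm:bivalued} also hold for chores.
\end{theorem}
\begin{proof}
Let $v_i(S)=-|S\cap L_i|$. Then $e_{ij}(X)=|X_i\cap L_i|-|X_j\cap L_i|$, and EF1 again means that $e_{ij}(X)\le1$ for all $i,j$. Lemma~\ref{lem:shifts} allows negative values, so (S1) holds. For (S2), apply Lemma~\ref{lem:exchange} with $A=X_j$, $B=X_i$ and $L=L_i$. Agent $i$ gives up a chore in $L_i$ and receives none in $L_i$, while agent $j$ receives only one chore. This is a steal, and the rest of the proof of Theorem~\ref{thm:main} is unchanged.

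For bivalued chores, use this result on $\cA_M^{\mathrm{bal}}$. An envious agent $i$ has a nonempty bundle. Remove a chore from it, taking one in $L_i$ if possible. What remains has at most $|X_j|$ chores, of which at most $|X_j\cap L_i|$ are in $L_i$. This proves EF1, and the efficiency claim follows as before.
\end{proof}

\subsection{Different Capacities}
When agents have different constraints, one agent's bundle may be infeasible for another, and Lemma~\ref{lem:shifts} does not apply. Here we take the shifts from the matroid union theorem and run General Yankee Swap itself. An \emph{extension} of $X$ is any allocation $Z$ with $Z_i\supseteq X_i$ for all $i\in N$.

\begin{theorem}\label{thm:robust}
Let the agents have matroid rank valuations, and let $F$ attain the minimum in \eqref{eq:union}. Let $X$ be the output of General Yankee Swap with the gain function $\phi(X,i)=v_i(F)-v_i(X_i)$. Then every extension of $X$ is EF1, and is \MAXUSW among all allocations.
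\end{theorem}
\begin{proof}
Put $\pi_i=v_i(F)$. By Theorem~\ref{thm:gys}, $X$ is non-redundant and $\Psi_\pi$-maximal. In particular it is \MAXUSW, and so is every extension. By non-redundancy,
\[
\sum_{i\in N} v_i(X_i)=\sum_{i\in N}|X_i\setminus F|+\sum_{i\in N}|X_i\cap F|\le|G\setminus F|+\sum_{i\in N} v_i(F).
\]
By \eqref{eq:union} this is an equality. Therefore
\begin{equation}\label{eq:tight}
X_0\subseteq F\qquad\text{and}\qquad v_i(X_i\cap F)=|X_i\cap F|=v_i(F)\ \text{ for all }i\in N.
\end{equation}
It follows that $\phi(X,i)=-|X_i\setminus F|$.

Let $Z$ be an extension in which $i$ envies $j$. Then $v_i(Z_j)>v_i(X_i)$, so by submodularity some $g\in Z_j$ has $v_i(X_i+g)=v_i(X_i)+1$. By \eqref{eq:tight}, $X_i$ spans $F$ in agent $i$'s matroid, so $g\notin F$. Also by \eqref{eq:tight}, $Z_j\setminus F=X_j\setminus F$. Hence $g\in X_j\setminus F$.

Moving $g$ from $j$ to $i$ in $X$ gives the utility vector $u^X+\chi_i-\chi_j$. This cannot lower $Q$, so \eqref{eq:move} gives $\phi(X,i)-\phi(X,j)\le1$. In other words, $|X_j\setminus F|\le|X_i\setminus F|+1$. We conclude that
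\[
v_i(Z_j-g)\le v_i(F)+|X_j\setminus F|-1\le v_i(F)+|X_i\setminus F|=v_i(X_i)\le v_i(Z_i). \qedhere
\]
\end{proof}

Now let $G$ be partitioned into categories $C_1,\dots,C_\ell$. Agent $i$ may hold at most $k_{ic}$ goods of $C_c$, where $\sum_i k_{ic}\ge|C_c|$ for every $c$. For a binary valuation, the value of the best subset of $S$ that agent $i$ may hold is
\[
\hat v_i(S)=\sum_{c=1}^{\ell}\min\{k_{ic},\,|S\cap C_c\cap L_i|\}.
\]
Following Dror et al., an allocation that respects the capacities is \emph{F-EF1} if it is EF1 for the valuations $\hat v_i$. The next corollary answers their second question.

\begin{corr}\label{cor:capacities}
For binary valuations and arbitrary capacities $k_{ic}$ as above, one can compute in polynomial time a complete F-EF1 allocation that is \MAXUSW, and hence Pareto optimal, among all allocations that respect the capacities.
\end{corr}
\begin{proof}
Each $\hat v_i$ is a matroid rank function, and it agrees with $v_i$ on bundles that respect $i$'s capacities. Let $X$ be the allocation of Theorem~\ref{thm:robust} for the valuations $\hat v_i$. It is non-redundant, so it respects the capacities. Since $\sum_ik_{ic}\ge|C_c|$, the leftover goods of each category fit into the unused capacity. Any extension obtained in this way has the required properties.
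\end{proof}

\begin{corr}\label{cor:equal}
Let the agents have matroid rank valuations, and let $m=nk$. Among the allocations that give each agent exactly $k$ goods, one that is EF1 and \MAXUSW can be computed in polynomial time.
\end{corr}
\begin{proof}
Apply Theorem~\ref{thm:robust} to the matroid rank valuations $\min\{v_i(S),k\}$, and fill each bundle up to size $k$. These valuations agree with the original ones on sets of at most $k$ goods.
\end{proof}

\section{Limitations}\label{sec:limitations}
Our results for a common matroid restrict both the valuations and the matroid. Two examples show what goes wrong without these restrictions.

Both use the graphic matroid of $K_4$, which is paving. Its six edges form three perfect matchings, which we call $\{p,q\}$, $\{y,y'\}$ and $\{t,t'\}$. With two agents, a complete feasible allocation is a pair of complementary spanning trees. The complement of a star is a triangle, so both trees are paths. The complete feasible allocations are therefore those that split one of the three matchings between the agents and give each agent one of the other two.

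\begin{example}[Three values]
Both agents value $y$ and $y'$ at $2$. Agent $1$ values $p$ at $1$, agent $2$ values $q$ at $1$, and all other values are zero. An EF1 allocation must split $\{y,y'\}$. Then one agent holds both $p$ and $q$, and the utility vector is $(3,2)$ or $(2,3)$. Splitting $\{p,q\}$ instead achieves $(5,1)$ and $(1,5)$, which average to $(3,3)$. So every complete feasible EF1 allocation is Pareto dominated by a lottery.
\end{example}

Cookson, Shah and Verma~\cite{CSV26} ask whether EF1 and fractional Pareto optimality are compatible under partition matroids or under general matroids. For complete allocations, this example rules out general matroids.

\begin{example}[General matroids]
Take two disjoint copies of $K_4$. In each copy, agent $1$ likes $p,y,y'$ and agent $2$ likes $q,y,y'$. A \MAXUSW allocation gives both copies of $p$ to agent $1$ and both copies of $q$ to agent $2$, so it splits neither copy of $\{y,y'\}$. Its utility vector is $(2,6)$, $(4,4)$ or $(6,2)$. At $(2,6)$, agent $1$ values the other bundle at $4$, so $e_{12}=2$. A steal would have to lead to $(3,5)$, which is not achievable. Hence (S2) fails.
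\end{example}

The allocations with utility vector $(4,4)$ are envy-free, so the second example limits only our method.

\section{Conclusions and Future Work}
We have shown that a gain function shifted by a dual solution turns unit transfers of utility into a way of controlling envy when goods cannot be discarded. This settles the two questions of Dror et al.\ about binary valuations for any number of agents.

The most direct remaining question is whether binary valuations admit a complete EF1 allocation under every matroid. Lemma~\ref{lem:shifts} holds in that generality, but utility may then move only in steps larger than one. For general additive valuations, the existence question of Biswas and Barman remains open. Finally, Proposition~\ref{prop:lottery} is an existence statement, and we have not shown how to compute its lottery in polynomial time.

\end{document}
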